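\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathsf N}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathfrak L}
\newcommand{\cO}{\mathcal O}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\T}{\mathsf T}
\newcommand{\Rs}{\mathsf R}
\newcommand{\hR}{\widehat{\mathsf R}}
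\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\law}{Law}

\title{Smoothed Defect Correction:\\ Simulating a Diffusion with $d^{1/3}$ Drift Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many evaluations of a Lipschitz drift $b$ are needed to sample the solution of $\dd X_t=b(X_t)\,\dd t+\dd B_t$ in $\R^d$ at a fixed time. Our sampler, \emph{smoothed defect correction}, reaches total variation error $\eps$ with $d^{1/3}\operatorname{polylog}(d/\eps)$ evaluations in expectation. The drift need not be a gradient or contractive. We also prove an $\Omega(d^{1/3})$ lower bound at constant accuracy. It holds for Langevin diffusions with condition number two, whose stationary laws can be sampled with $d^{o(1)}$ queries. The upper bound combines the Gaussian smoothing idea of Chen, Chewi, Lu, and Zhang with a jump process that translates a Gaussian by a vector known only through unbiased estimates.
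\end{abstract}

\tableofcontents

\section{Introduction}

Consider the stochastic differential equation
\begin{equation}\label{eq:sde}
 \dd X_t=b(X_t)\,\dd t+\dd B_t\,,\qquad X_0=x_0\in\R^d\,,\qquad
 \norm{b(x)-b(y)}\le\beta\,\norm{x-y}\,.
\end{equation}
We ask how many queries to $b$ it takes to draw a sample from the law of $X_T$.

Our starting point is the key idea of Chen, Chewi, Lu, and Zhang~\cite{CCLZa}. Gaussian smoothing makes a rough vector field regular enough for high-order integration, and the noise incurred in estimating the smoothed field matters only at second order. They use this to sample log-concave densities. In~\eqref{eq:sde} there is no potential and no equilibrium, but the Brownian motion supplies the smoothing itself.

\begin{theorem}[High-accuracy simulation]\label{thm:upper}
Assume \eqref{eq:sde}, let $\beta T\le1$ and $0<\eps\le1/2$, and put $D\coloneqq d+T\norm{b(x_0)}^2$. Smoothed defect correction (Algorithm~\ref{alg:main}) returns a sample whose law $\widehat\mu$ satisfies
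\[
 \TV\bigl(\widehat\mu,\law(X_T)\bigr)\le\eps\,.
\]
For a universal constant $C$, its expected number of queries to $b$ is at most
\[
 C\,D^{1/3}\log^C\frac{2D}{\eps}\,.
\]
\end{theorem}

For comparison, take $D\asymp d$. Freezing the drift over a step of length $h$ costs about $h^2d$ in relative entropy on path space. This gives $O(d/\eps^2)$ steps for the Euler scheme~\cite{Dal17}, and it limits rejection sampling from that proposal to steps of length $d^{-1/2}$. We know of no earlier bound below $\sqrt d$ for~\eqref{eq:sde}, even at constant accuracy. Chen, Chewi, Rakhlin, and Zhang~\cite{CCRZ} reach $d^{1/3}$ for the underdamped Langevin diffusion, whose force is evaluated along a differentiable path. They name the simulation of general SDEs as a direction for future work.

The exponent $1/3$ is optimal.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d$ be sufficiently large. Suppose that a randomized algorithm samples $X_1$ within total variation distance $1/2$ whenever $x_0=0$, $b=-\nabla V$, $\nabla V(0)=0$, and $\frac12I\preceq\nabla^2V\preceq I$. Then its expected number of queries is $\Omega(d^{1/3})$ for some smooth $V$, even if a query returns $V$ and all its derivatives. The same holds for the position $X_1$ of the underdamped diffusion
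\[
 \dd X_t=P_t\,\dd t\,,\qquad \dd P_t=-\{\nabla V(X_t)+2P_t\}\,\dd t+2\,\dd B_t\,,\qquad X_0=P_0=0\,.
\]
\end{theorem}

For these potentials, the stationary law can be sampled to constant accuracy with $d^{o(1)}$ queries~\cite{Ope26}. Simulating a Langevin diffusion is therefore polynomially harder than sampling from its limit.

Concatenating short intervals extends Theorem~\ref{thm:upper} to longer horizons.

\begin{corollary}[Long horizons]\label{cor:long}
Assume \eqref{eq:sde} and let $0<\eps\le1/2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given $D\ge d$ with $\sup_{t\le T}\E\norm{b(X_t)}^2\le\beta D$, one can sample $X_T$ within total variation $\eps$ using $\widetilde O((1+\beta T)D^{1/3})$ expected queries.
\item Suppose that $\ip{b(x)-b(y)}{x-y}\le-\alpha\norm{x-y}^2$ for some $\alpha>0$, and that $\norm{b(x_0)}^2\le\alpha d$. With $\kappa\coloneqq\beta/\alpha$, one can sample the invariant law within total variation $\eps$ using $\widetilde O(\kappa^{4/3}d^{1/3})$ expected queries.
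\end{enumerate}
Here $\widetilde O$ hides a fixed power of the logarithm of the displayed parameters and of $1/\eps$.
\end{corollary}

\begin{remark}[Scope]
We count queries in expectation and assume exact arithmetic. We have not optimized the logarithms, and we do not claim optimality in $\beta T$ or $\kappa$. State-dependent noise is not treated.
\end{remark}

\paragraph{Related work.}
Lower bounds for \emph{pathwise} approximation go back to Clark and Cameron~\cite{CC80}. For the underdamped diffusion, Cao, Lu, and Wang~\cite{CLW21} showed that the randomized midpoint method~\cite{SL19} is pathwise optimal. Such bounds do not apply to approximation in law, where better rates in $\eps$ are possible~\cite{SN25}. Theorem~\ref{thm:lower} concerns the law. Its proof embeds Bakhvalov's integration lower bound~\cite{Bak59} in the radial motion of the diffusion. For sampling from the stationary law, a superpolylogarithmic lower bound appears in~\cite{ZS26}.

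Exact simulation by rejection sampling was developed in~\cite{BR05} and made quantitative in high dimension in~\cite{CCRZ}, using the first-order rejection sampler of~\cite{CCDR}.

Four features of our argument come from~\cite{CCLZa}: Gaussian probes of a smoothed field, Hilbert--Schmidt regularity of its Jacobian, second-order bounds for centered noise, and targets with decreasing smoothing variance. Lemma~\ref{lem:second} is a counterpart of their Lemmas~4.3 and~4.11. Gaussians centered at points that are never computed are the \emph{clouds} of~\cite{CCLZb}.

We also use defect correction~\cite{Ste78}, sinc quadrature~\cite{Ste93}, and randomized multilevel estimation~\cite{RG15}. Absorbing a discrepancy into later Brownian increments is familiar from shifted composition~\cite{AC25}. The moves of our jump process resemble event chains~\cite{MKK14}, and they use unbiased rates as in subsampled piecewise deterministic samplers~\cite{BFR19}. Those methods preserve a law, whereas ours translates it.

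\paragraph{AI usage.}
The results, proofs, and text were produced by an AI system. They have not been refereed.

\section{Preliminaries}

After replacing $X_t$ by $(X_{Tt}-x_0)/\sqrt T$ and appending coordinates with zero drift, we may assume
\[
 x_0=0\,,\qquad T=\beta=1\,,\qquad \norm{b(0)}\le\sqrt d\,.
\]
In the main text we take $b$ smooth and allow queries of the form $Db(x)v$. Appendix~\ref{app:values} removes both conveniences. The smoothed drift is
\[
 b_\eta(x)\coloneqq\E\,b(x+\sqrt\eta\,G)\,,\qquad G\sim\cN(0,I)\,.
\]

For large universal constants $C_1$ and then $C_2$, set
\[
 n\coloneqq\lceil C_1d^{1/3}\rceil\,,\qquad \LL\coloneqq\lceil C_2\log(d/\eps)\rceil\,.
\]
In particular, $d\le n^3$ and $n\le2^{\LL}$. Other constants, written $c$ and $C$, do not depend on $C_2$.

We write $\norm\xi_p$ for the $L^p$ norm of a random vector. The notation $\xi=\cO(a)$ means that $\norm\xi_p\le\LL^Ca$ when $p$ is any constant multiple of $\LL$ fixed in advance. The exponent $C$ may depend on that multiple. We apply H\"older's inequality a bounded number of times, so these bounds can be multiplied. By Gr\"onwall's inequality,
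\begin{equation}\label{eq:moments}
 b(X_t)=\cO(\sqrt d)\,,\qquad X_{t+h}-X_t=\cO(\sqrt{hd})\,.
\end{equation}

We use four standard facts. Let $F,F'$ be vector-valued Sobolev functions of a standard Gaussian sequence $\omega$, and let $p\ge2$. Then
\begin{align}
 \norm{F-\E F}_p&\le C\sqrt p\,\bigl\lVert\norm{DF}_{\HS}\bigr\rVert_p\,,\label{eq:poincare}\\
 \E\bigl[F\,(F'-\E F')^\T\bigr]&=\E\bigl[DF(\omega)\,DF'(\omega')^\T\bigr]\,,\label{eq:cov}
\end{align}
where $\omega'$ is a copy of $\omega$ whose correlation with $\omega$ is uniform on $[0,1]$; see~\cite{Pis86,BGH01}. Bessel's inequality gives
\begin{equation}\label{eq:bessel}
 \norm{\E[F(G)\,G^\T]}_{\HS}\le\norm{F(G)}_2\,.
\end{equation}
Finally, martingale differences $m_k$ in a Hilbert space satisfy~\cite{Pin94}
\begin{equation}\label{eq:mart}
 \Bigl\lVert\max_j\bigl\lVert\textstyle\sum_{k\le j}m_k\bigr\rVert\Bigr\rVert_p\le Cp\,\bigl(\sum_k\norm{m_k}_p^2\bigr)^{1/2}\,.
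\end{equation}

A Brownian bridge of duration $h$ is a linear function of a standard Gaussian sequence, and this function is $\sqrt h$-Lipschitz into the supremum norm. Lipschitz constants with respect to a bridge refer to that sequence.

\section{Technical overview}\label{sec:overview}

\subsection{Reduction to Gaussian clouds}

Let $T_i\coloneqq1-2^{-i}$ for $0\le i\le\LL$, and let $T_{\LL+1}\coloneqq1$. \emph{Block} $i$ is $[T_{i-1},T_i]$, and its length is $H_i$. Let $W$ be the process that equals, on each block, $B$ minus its linear interpolant. Put
\[
 Y_i\coloneqq X_{T_{i-1}}+B_{T_i}-B_{T_{i-1}}\,.
\]
Let $Z$ be the continuous path with $Z_0=0$ that has increment $Y_i$ and bridge $W$ on block $i$. On that block,
\begin{equation}\label{eq:delay}
 \dd Z_t=\frac{X_{T_{i-1}}}{H_i}\,\dd t+\dd B_t\,,\qquad
 \dd X_t=\Bigl\{b(X_t)-\frac{X_{T_{i-1}}}{H_i}\Bigr\}\,\dd t+\dd Z_t\,.
\end{equation}
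So $X_{T_i}$ is a deterministic function of $(W,Y_1,\dots,Y_i)$. Given these variables,
\begin{equation}\label{eq:cloud}
 Y_{i+1}\sim\cN(X_{T_i},H_{i+1}I)\,.
\end{equation}
The law of $Y_{\LL+1}$ is very close to that of $X_1$. It thus suffices to sample the Gaussians~\eqref{eq:cloud} in turn, which does not require us to find their centers.

\subsection{The smoothed integrator}

The \emph{$N$-grid} cuts each of the first $\LL$ blocks into $N$ equal steps $[t_k,t_{k+1}]$, of lengths $h_k\le1/N$. Let $[k]$ be the first index of the block containing step $k$, and let $\Delta_k$ denote the increment over step $k$. The bridge over that step,
\[
 \gamma_k(u)\coloneqq W_{t_k+uh_k}-W_{t_k}-u\,\Delta_kW\,,\qquad 0\le u\le1\,,
\]
has variance $\eta_k(u)\coloneqq h_ku(1-u)$ in each coordinate. Averaging over it turns $b$ into $b_{\eta_k(u)}$.

The smoothing vanishes at both ends of a step, so we use a quadrature rule whose nodes cluster there. Let $\phi(s)\coloneqq1/(1+\exp(-s))$ and $\tau\coloneqq\LL^{-3}$. For a shift $\theta\in[0,1]$, define
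\[
 Q_\theta[f]\coloneqq\tau\sum_{s\in\tau(\mathbb Z+\theta),\ |s|\le3\LL}\phi'(s)\,f(\phi(s))\,,\qquad
 \overline Q[f]\coloneqq\int_0^1Q_\theta[f]\,\dd\theta=\int_{\phi(-3\LL)}^{\phi(3\LL)}f(u)\,\dd u\,.
\]
The rule has $O(\LL^4)$ nodes and positive weights. Appendix~\ref{app:quad} shows that
\begin{equation}\label{eq:weights}
 Q_\theta[1]=1+O(2^{-3\LL})\,,\qquad Q_\theta\bigl[(u(1-u))^{-1/2}\bigr]\le C\,.
\end{equation}

\begin{algorithm}[Smoothed integrator on the $N$-grid]\label{alg:int}
Set $X^N_0\coloneqq0$. On step $k$, draw a uniform $U_k\in[0,1]$ and an independent copy $\widetilde\gamma_k$ of $\gamma_k$. With $z_k\coloneqq\Delta_kZ-X^N_{t_{[k]}}/N$, compute the \emph{center line} $y_k$ and the next state:
\begin{align*}
 y_k(u)&\coloneqq X^N_{t_k}+u\,\{h_kb(X^N_{t_k})+z_k\}\,,\\
 X^N_{t_{k+1}}&\coloneqq X^N_{t_k}+z_k+h_k\,Q_{U_k}[b(y_k+\widetilde\gamma_k)]\,.
\end{align*}
For $0\le u<1$, set $X^N_{t_k+uh_k}\coloneqq y_k(u)+\gamma_k(u)$.
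\end{algorithm}

We call $(U_k,\widetilde\gamma_k)_k$ the \emph{seed} of the run. All bridges are sampled only at the times where they are needed. A run costs $\widetilde O(N)$ queries.

\subsection{Translating a Gaussian by an unknown vector}

The error of $X^n$ is of order $\sqrt d/n\asymp d^{1/6}$. This is far larger than the width of the cloud, so a single rejection step cannot correct it. We instead write the error as a sum of expectations and move the Gaussian along one term at a time.

\begin{algorithm}[Gaussian translation]\label{alg:trans}
The input consists of samplers for finitely many random vectors $\xi_j$, rates $\lambda_j>0$, and probability vectors $(\pi_{jk})_k$. Draw $z\sim\cN(0,I)$. For each $j$, draw a Poisson process of rate $\lambda_j$ on $[0,1]$. Process the points in increasing order. At a point $s$ of type $j$, draw a copy $v$ of $\xi_j$ and repeat the following until the move stops.
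\begin{enumerate}
\item Replace $z$ by $z+Ev$, where $E$ is exponential with rate $2\lambda_j$.
\item Draw $k\sim\pi_{j\cdot}$ and a new copy $v'$ of $\xi_k$. Put $\Theta\coloneqq\ip{z-sv'/\pi_{jk}}{v}$.
\item Stop with probability $\frac12+\frac1{2\lambda_j}\operatorname{clip}(\Theta)$, where clipping is to $[-\lambda_j/2,\lambda_j/2]$.
\end{enumerate}
Return the final $z$.
\end{algorithm}

Up to the effect of clipping, the output has law $\cN(\sum_j\E\xi_j,I)$. If the $\xi_j$ have bounded norms and are nearly orthogonal, the cost is nearly linear in their number (Proposition~\ref{prop:trans}).

\subsection{Defect correction and the full sampler}\label{ssec:defect}

Let $X^n,X^{2n},\dots,X^{2^{\LL}n}$ be runs of Algorithm~\ref{alg:int} on the same path $Z$, with independent seeds. Let $\check X$ be one more run on the $n$-grid, with its own seed and center lines $\check y_k$. The seeds are fixed throughout, and a run is computed only when it is needed.

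Fix a stage $i\le\LL$ and put $\sigma^2\coloneqq H_{i+1}/2$. The \emph{environment} consists of $W$, $Y_1,\dots,Y_i$, and the seeds. We write $\E'$ for expectation given the environment. In this subsection, $k<in$ indexes the $n$-grid, and $y_k,U_k,\widetilde\gamma_k$ belong to $X^n$.

\paragraph{Linear response.}
Define the random Jacobian and its mean by
\[
 \widehat A_k\coloneqq Db\bigl(\check y_k(u)+\sqrt{\eta_k(u)}\,G\bigr)\,,\qquad
 A_k\coloneqq\E'\widehat A_k=\int_0^1Db_{\eta_k(u)}(\check y_k(u))\,\dd u\,,
\]
where $u$ is uniform and $G$ is Gaussian. For a sequence $f=(f_k)$, put $\Rs f\coloneqq w_{in}/\sigma$, where
\begin{equation}\label{eq:response}
 w_0=0\,,\qquad w_{k+1}=w_k-\frac1n\,w_{[k]}+h_kA_kw_k+f_k\,.
\end{equation}
Let $\hR$ be the same operator with $A_k$ replaced by $\chi_k\widehat A_k/q$. Here $q\coloneqq\min\{1,\LL/n\}$, each $\chi_k$ is Bernoulli with mean $q$, and all draws are new and independent. Then $\E'\hR=\Rs$. Applying $\hR$ costs only $O(\LL^2)$ expected queries.

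\paragraph{The pieces.}
For a new uniform shift $U$, let
\[
 r_k\coloneqq Q_U[b(y_k+\gamma_k)]-Q_{U_k}[b(y_k+\widetilde\gamma_k)]\,.
\]
The \emph{defect piece} $\xi_k$ is $\hR$ applied to the sequence that equals $h_kr_k$ at index $k$ and zero elsewhere.

Next, draw uniform times $s_k\in[t_k,t_{k+1}]$ and new copies of $\widehat A_k$. Let
\[
 \nu^N_k\coloneqq h_k\bigl\{b(X^N_{s_k})-b(X_{s_k})-\widehat A_k\,(X^N_{t_k}-X_{t_k})\bigr\}\,.
\]
For $1\le\ell\le\LL$, the \emph{remainder piece} is $\zeta_\ell\coloneqq\hR\,(\nu^{2^\ell n}-\nu^{2^{\ell-1}n})$, with the same $s_k$ and $\widehat A_k$ in both terms. The unknown $X$ cancels in this difference, so $\zeta_\ell$ can be drawn with $\widetilde O(2^\ell n)$ queries.

We will show that
\begin{equation}\label{eq:identity}
 \frac{X_{T_i}-X^n_{T_i}}{\sigma}=\sum_k\E'\xi_k+\sum_\ell\E'\zeta_\ell+\cO(2^{-\LL})\,.
\end{equation}

\begin{algorithm}[Smoothed defect correction]\label{alg:main}
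Draw $Y_1\sim\cN(0,H_1I)$. For $i=1,\dots,\LL$, do the following.
\begin{enumerate}
\item Extend $X^n$ and $\check X$ to time $T_i$.
\item Run Algorithm~\ref{alg:trans} on $(\xi_k)$ to obtain $z$, and independently on $(\zeta_\ell)$ to obtain $z'$. Use the parameters given in Section~\ref{ssec:final}.
\item Set $Y_{i+1}\coloneqq X^n_{T_i}+\sigma\,(z+z')$.
\end{enumerate}
Return $Y_{\LL+1}$.
\end{algorithm}

\paragraph{Analysis.}
The exponent $1/3$ comes from the quantity $\sqrt d/n^{3/2}$, which appears three times.
\begin{itemize}
\item \textbf{Conditional bias.} Given the Brownian motion on the grid and the shifts, the mean error of $X^n$ has this size (Proposition~\ref{prop:int}). Smoothing and high-order quadrature are what make it so small.
\item \textbf{Defects.} Each of the $\widetilde O(n)$ defect pieces has this size, and they are nearly orthogonal (Proposition~\ref{prop:defect}).
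\item \textbf{Remainders.} The piece $\zeta_\ell$ has this size times $2^{-\ell}$ (Proposition~\ref{prop:rem}). It is drawn about $2^{-\ell}$ times on average, which offsets its cost.
\end{itemize}

\section{Analysis of the smoothed integrator}\label{sec:int}

Until Section~\ref{ssec:final}, the $Y_i$ have their ideal law~\eqref{eq:cloud}. Thus $B$ is a Brownian motion independent of the seeds. By~\eqref{eq:delay}, $\Delta_kZ=\Delta_kB+X_{t_{[k]}}/N$ on the $N$-grid. Given its seed, every run is therefore adapted to $B$.

\subsection{Stability and smoothing estimates}

\begin{lemma}[Stability]\label{lem:stab}
On the $N$-grid, let $w_0=0$ and $w_{k+1}=w_k-\frac1Nw_{[k]}+g_k+f_k$. Assume $\norm{g_k}\le c_k\max\{\norm{w_k},\norm{w_{[k]}}\}$, where the $c_k$ sum to at most $KH_j$ over each block $j$. Let $F_j$ be the largest norm of a partial sum of the $f_k$ within block $j$. Then
\[
 \max_{k\le iN}\norm{w_k}\le\exp(K)\sum_{j\le i}F_j\,,\qquad
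 \norm{w_{iN}}\le F_i+K\exp(K)\,H_i\sum_{j\le i}F_j\,.
\]
The same holds in continuous time, with integrals in place of sums.
\end{lemma}
\begin{proof}
After $m$ steps of block $j$, the state is $(1-m/N)\,w_{(j-1)N}$ plus the partial sums of $g$ and $f$. By Gr\"onwall's inequality, its norm is at most $\exp(KH_j)(\norm{w_{(j-1)N}}+F_j)$. Iterating gives the first bound. At $m=N$ the starting value has coefficient zero, which gives the second.
\end{proof}

When a term is bounded by $c_k\max\{\norm{w_k},\norm{w_{[k]}}\}+a$, we split it as $g_k+f_k$ with $\norm{f_k}\le a$.

The next lemma says that a smoothed drift responds almost linearly to a displacement with small mean and small Lipschitz constant. The displacement itself may be much longer than the smoothing radius.

\begin{lemma}[Second-order estimate]\label{lem:second}
Let $G\sim\cN(0,I)$ be independent of the Gaussian sequence $\omega$. Let $x,y,v$ be $\delta$-Lipschitz functions of $\omega$ with values in $\R^d$. Let $\psi(G,\omega)$ be $h\sqrt\eta$-Lipschitz in $G$ and $h\delta$-Lipschitz in $\omega$, where $0\le h\le1$. Put $\Xi\coloneqq x+\sqrt\eta\,G+\psi$. Then
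\begin{equation}\label{eq:second-mean}
 \norm{\E[b(\Xi+v)-b(\Xi)]}\le\norm{\E v}+C\delta\sqrt d\,\bigl(h+\delta/\sqrt\eta\bigr)\,.
\end{equation}
Moreover, for $p\ge2$, the vector $\Gamma\coloneqq\E_G[b(\Xi+v)-b(\Xi)]-Db_\eta(y)\,v$ satisfies
\begin{equation}\label{eq:second-lp}
 \norm\Gamma_p\le2\norm{\E v}+C\sqrt p\,\delta\,\Bigl\{h\sqrt d+\frac{\delta\sqrt d+\norm v_p+\norm{x+\psi-y}_p}{\sqrt\eta}\Bigr\}\,.
\end{equation}
\end{lemma}
\begin{proof}
For $0\le s\le1$, put $\Xi_s\coloneqq\Xi+sv$ and $M_s\coloneqq\E_GDb(\Xi_s)$. Integration by parts in $G$ gives
\begin{equation}\label{eq:ibp}
 \bigl\lVert M_s-\eta^{-1/2}\,\E_G[b(\Xi_s)\,G^\T]\bigr\rVert_{\op}\le h\,.
\end{equation}

\textbf{Means.}
Let $v^\circ\coloneqq v-\E v$, so that $\E\norm{v^\circ}\le C\delta\sqrt d$. For fixed $G$, \eqref{eq:cov} shows that $\E_\omega[b(\Xi_s)(v^\circ)^\T]$ has operator norm at most $3\delta^2$. Apply this matrix to $G$, average over $G$, and use~\eqref{eq:ibp}. We obtain
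\[
 \norm{\E[M_sv]}\le\norm{\E v}+Ch\delta\sqrt d+3\delta^2\sqrt{d/\eta}\,.
\]
Integrating over $s$ proves~\eqref{eq:second-mean}. The same argument with $y+\sqrt\eta\,G$ in place of $\Xi_s$ bounds $\E[Db_\eta(y)v]$. Hence $\norm{\E\Gamma}$ is at most the right side of~\eqref{eq:second-lp}.

\textbf{Fluctuations.}
We have $Db_\eta(y)=\eta^{-1/2}\E_G[b(y+\sqrt\eta\,G)G^\T]$. So \eqref{eq:bessel} and~\eqref{eq:ibp} give
\[
 \norm{M_s-Db_\eta(y)}_{\HS}\le h\sqrt d+\eta^{-1/2}\bigl(\E_G\norm{x+\psi+sv-y}^2\bigr)^{1/2}\,.
\]
In the same way, $Db_\eta$ is $\eta^{-1/2}$-Lipschitz in the Hilbert--Schmidt norm, so $\norm{D^2b_\eta(y)[v,\cdot]}_{\HS}\le\norm v/\sqrt\eta$. Differentiating in $\omega$,
\begin{align*}
 D\Gamma={}&(M_1-M_0)\,Dx+(M_1-Db_\eta(y))\,Dv-D^2b_\eta(y)[v,Dy]\\
 &+\E_G\bigl[(Db(\Xi_1)-Db(\Xi_0))\,D_\omega\psi\bigr]\,.
\end{align*}
The last matrix has $d$ rows and operator norm at most $2h\delta$. The other three are controlled by the preceding bounds. Now apply~\eqref{eq:poincare}.
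\end{proof}

\subsection{Quadrature error bound}

The smoothed drift varies by up to $\sqrt{hd}$ over a step. The quadrature removes all but a fraction of order $\sqrt h$ of this variation. In~\cite{CCLZa}, regularity in time comes from stationarity. Our process is not stationary, so we compare it with the reversible diffusion that preserves its current law.

\begin{proposition}[Quadrature error]\label{prop:quad}
For $0\le t<t+h\le1$ and every shift $\theta$,
\[
 (Q_\theta-\overline Q)\bigl[u\mapsto b_{hu(1-u)}\bigl(X_t+u(B_{t+h}-B_t)\bigr)\bigr]
 =\cO\Bigl(\frac{h\sqrt d}{\sqrt{t+h}}+2^{-3\LL}\sqrt d\Bigr)\,.
\]
\end{proposition}
\begin{proof}
The integrand is $b(X_t)+\cO(\sqrt{hd})$. By~\eqref{eq:weights}, this settles the case $t<h$. Assume $t\ge h$.

\textbf{The score.}
Let $\mu$ be the density of $X_t$ convolved with an arbitrarily small Gaussian. The quadrature error is Lipschitz in the starting point, so it suffices to prove the bound under $\mu$, uniformly in the added variance.

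For $v\in\R^d$, the process $(X_s+sv/t)_{s\le t}$ solves~\eqref{eq:sde} with an extra drift of norm at most $2\norm v/t$. Girsanov's theorem and data processing give, for $r\ge1$,
\[
 \int\Bigl(\frac{\mu(x-v)}{\mu(x)}\Bigr)^r\mu(x)\,\dd x\le\exp\bigl(2r^2\norm v^2/t\bigr)\,.
\]
Replace $v$ by $v/r$ and let $r\to\infty$. Fatou's lemma yields $\E_\mu\exp(-\ip v{\nabla\log\mu})\le\exp(2\norm v^2/t)$. Each coordinate of the score is thus sub-Gaussian, and
\begin{equation}\label{eq:score}
 \norm{\nabla\log\mu}_{L^p(\mu)}\le C\sqrt{pd/t}\,.
\end{equation}

\textbf{A holomorphic approximation.}
Let $P_s$ be the semigroup of $\dd x_s=\frac12\nabla\log\mu(x_s)\,\dd s+\dd B'_s$. Since $\mu$ is a smooth positive probability density, this diffusion is non-explosive and reversible for $\mu$~\cite[Section~3.2]{BGL14}. Let $P'_r$ be the Ornstein--Uhlenbeck semigroup, with correlation $\exp(-r)$.

Stein's theorem~\cite[Chapter~III, Theorem~1]{Ste70} states that a symmetric Markov semigroup extends to a holomorphic family of contractions of $L^p$, $p\ge2$, on the sector $|\arg s|<\pi/p$. Pairing with a complex Gaussian vector extends this to $\mathbb C^d$-valued functions.

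Regard $f(u)\colon(x,z)\mapsto b_{hu(1-u)}(x+u\sqrt h\,z)$ as an element of $L^p(\mu\otimes\cN(0,I);\mathbb C^d)$. Fix $c\in(0,1)$, let $a\coloneqq(c+c^2)/2$, and define
\[
 f_c(u)\coloneqq\bigl(P_{h(u-a)}\otimes P'_{r(u)}\bigr)\Psi\,,\qquad
 r(u)\coloneqq\log\frac{\sqrt a}{u}\,,\qquad
 \Psi(x,z)\coloneqq b(x+\sqrt{ha}\,z)\,.
\]
We have $c-a=c(1-c)/2$ and $r(c)\ge(1-c)/4$. On the complex disc $|u-c|\le c(1-c)/(8p)$, both $u-a$ and $r(u)$ therefore stay within relative distance $1/p$ of their values at $c$. So $f_c$ is holomorphic on this disc, with norm at most $\norm\Psi_p\le\LL^C\sqrt d$.

For real $u$ in the disc and $s\coloneqq h(u-a)$,
\[
 f_c(u)(x,z)=\E\bigl[b\bigl(x_s+u\sqrt h\,z+\sqrt{h(a-u^2)}\,G\bigr)\bigm|x_0=x\bigr]\,.
\]
Replacing $x_s$ by $x+B'_s$ gives exactly $f(u)$, because $s+h(a-u^2)=hu(1-u)$. By stationarity and~\eqref{eq:score}, $\norm{f(u)-f_c(u)}_p\le Ch\sqrt{pd/t}$. Lemma~\ref{lem:sinc} now bounds $Q_\theta[f]-\int_0^1f$ for every $\theta$. Averaging over $\theta$ gives the same bound for $\overline Q$.
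\end{proof}

\subsection{Error bounds}

Let $N=2^\ell n$ with $0\le\ell\le\LL$, and put $e(t)\coloneqq X^N_t-X_t$. Let $\mathcal G$ be generated by the values of $B$ on the $N$-grid and by the shifts $U_k$ of $X^N$. Let $\omega$ be the Gaussian sequence that generates the bridges $(\gamma_k,\widetilde\gamma_k)$ of this grid and this run.

\begin{proposition}[Integrator error]\label{prop:int}
The following bounds hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $e(t)=\cO(\sqrt d/N)$. If $s$ is the left endpoint of the step of the $n$-grid containing $t$, then $e(t)-e(s)=\cO(\sqrt d/(N\sqrt n))$.
\item Given $\mathcal G$ and the seed of $\check X$, the grid values of $X$, $X^N$, and $\check X$, and the center lines of the two runs, are $(C\LL/N)$-Lipschitz in $\omega$.
\item At each point of the $N$-grid, $\E[e(t_k)\mid\mathcal G]=\cO(\sqrt d/N^{3/2})$.
\end{enumerate}
\end{proposition}
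\begin{proof}
In this proof, $k$ indexes the $N$-grid and $e_k\coloneqq e(t_k)$. Note that $2^{-3\LL}\le N^{-3/2}$.

\textbf{Part (i).}
Let $y_k^\star(u)\coloneqq X_{t_k}+u\{h_kb(X_{t_k})+\Delta_kB\}$. By~\eqref{eq:moments} and the definition of $y_k$,
\begin{align}
 X_{t_k+uh_k}&=y_k^\star(u)+\gamma_k(u)+\cO(\sqrt d/N^{3/2})\,,\label{eq:ballistic}\\
 y_k(u)-y_k^\star(u)&=e_k-\frac uN\,e_{[k]}+uh_k\{b(X^N_{t_k})-b(X_{t_k})\}\,.\label{eq:lines}
\end{align}
It follows that
\begin{equation}\label{eq:errrec}
 e_{k+1}=e_k-\frac1N\,e_{[k]}+h_k\bigl\{g_k+m_k+\cO(\sqrt d/N^{3/2})\bigr\}\,,
\end{equation}
where
\begin{align*}
 g_k&\coloneqq Q_{U_k}[b(y_k+\widetilde\gamma_k)-b(y_k^\star+\widetilde\gamma_k)]\,,&
 m_k&\coloneqq Q_{U_k}[b(y_k^\star+\widetilde\gamma_k)]-\overline Q[b(y_k^\star+\gamma_k)]\,.
\end{align*}
Here $\norm{g_k}\le C\max\{\norm{e_k},\norm{e_{[k]}}\}$. The $m_k$ are martingale differences, and $m_k=\cO(\sqrt{d/N})$ by \eqref{eq:moments} and~\eqref{eq:weights}. So \eqref{eq:mart} and Lemma~\ref{lem:stab} give $e_k=\cO(\sqrt d/N)$.

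Now sum~\eqref{eq:errrec} over at most $N/n$ steps. The martingale contributes $\cO(\sqrt{N/n}\cdot\sqrt d/N^{3/2})$, and the other terms contribute $\cO(\sqrt d/(Nn))$. Inside a step, \eqref{eq:ballistic} and~\eqref{eq:lines} give $e(t)-e_k=\cO(\sqrt d/N^{3/2})$. This proves (i).

\textbf{Part (ii).}
Perturb $\omega$ by a vector of norm $\rho$. The bridges on step $k$ move by at most $\sqrt{h_k}\,\rho_k$, where $\sum_k\rho_k^2\le\rho^2$. By Gr\"onwall's inequality, the grid values of $X$ move by at most $C\sum_kh_k^{3/2}\rho_k\le C\rho/N$.

A run depends on $\omega$ only through these values, which enter the increments of $Z$, and through its own $\widetilde\gamma_k$. Its change therefore satisfies Lemma~\ref{lem:stab} with $K\le C$ and $F_j\le C\rho/N$. This proves (ii).

\textbf{Part (iii).}
Write a bar for expectation given $\mathcal G$, and apply it to~\eqref{eq:errrec}. At each node $u$, use~\eqref{eq:second-mean} with $x=y_k^\star(u)$, $v=y_k(u)-y_k^\star(u)$, $\psi=0$, and $\eta=\eta_k(u)$. By (i), (ii), \eqref{eq:lines}, and~\eqref{eq:weights},
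\[
 \norm{\bar g_k}\le C\max\{\norm{\bar e_k},\norm{\bar e_{[k]}}\}+\cO\Bigl(\frac{\sqrt d}{N^2\sqrt{h_k}}\Bigr)\,.
\]
Multiplied by $h_k$ and summed over a block, the last term is $\cO(\sqrt d/N^{3/2})$.

Next, $\bar m_k$ is the conditional mean of $(Q_{U_k}-\overline Q)[b_{\eta_k}(y_k^\star)]$. Deleting the term $uh_kb(X_{t_k})$ from $y_k^\star$ changes it by $\cO(\sqrt d/N)$. So Proposition~\ref{prop:quad} gives $\bar m_k=\cO(\sqrt d/(N\sqrt{t_{k+1}}))$. Given $B$ on the grid, the $\bar m_k$ are centered functions of the independent shifts $U_k$. Since $\sum_kh_k^2/t_{k+1}\le C\LL/N$, inequality~\eqref{eq:mart} bounds the partial sums of $h_k\bar m_k$ by $\cO(\sqrt d/N^{3/2})$. Lemma~\ref{lem:stab} completes the proof.
\end{proof}

\section{Proof of the high-accuracy guarantee}

\subsection{Gaussian translation}

\begin{proposition}[Translation]\label{prop:trans}
Let the laws of $\xi_j$ depend on a random environment, and let $m\coloneqq\sum_j\E'\xi_j$. Let $p\ge2$. Suppose that positive numbers $a_j,a_{jk}$ satisfy
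\[
 \norm{\xi_j}_p\le a_j\,,\qquad\norm{\ip{\xi_j}{\xi_k'}}_p\le a_{jk}\,,
\]
where $\xi_j,\xi_k'$ are drawn independently given the environment, and the norms also average over the environment. Run Algorithm~\ref{alg:trans} with
\[
 \bar a_j\coloneqq\sum_ka_{jk}\,,\qquad\lambda_j\coloneqq4\sqrt p\,a_j+8\bar a_j\,,\qquad\pi_{jk}\coloneqq a_{jk}/\bar a_j\,.
\]
Then the conditional law $\widehat\rho$ of the output satisfies
\[
 \E\,\TV\bigl(\widehat\rho,\cN(m,I)\bigr)\le2^{-p}\sum_j\lambda_j\,.
\]
In every environment, the expected number of draws of $\xi_k$ is at most $\lambda_k+4\sum_j\lambda_j\pi_{jk}$.
\end{proposition}
\begin{proof}
Each repetition stops with probability at least $1/4$, which gives the count.

Fix the environment, and let $\rho_s$ be the density of $\cN(sm,I)$. Consider one move with given $j$, $s$, and $v$, and let $K$ be its kernel. Write $\lambda=\lambda_j$. By Poisson thinning, the point travels with velocity $v$ and stops at position $z$ at rate
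\[
 \Lambda(z)=\lambda+\ip{z-sm}v+\iota(z)\ge\lambda/2\,,\qquad\iota(z)\coloneqq\E_{k,v'}[\operatorname{clip}(\Theta)-\Theta]\,.
\]
Thus, for any integrable signed density $\mu$,
\[
 (\mu K)(z)=\Lambda(z)\int_0^\infty\mu(z-rv)\exp\Bigl(-\int_0^r\Lambda(z-r'v)\,\dd r'\Bigr)\,\dd r\,.
\]
Take $\mu\coloneqq\partial_v\rho_s+\Lambda\rho_s=(\lambda+\iota)\rho_s$. The integrand is then minus the $r$-derivative of $\rho_s(z-rv)\exp(-\int_0^r\Lambda(z-r'v)\,\dd r')$. Hence $\mu K=\Lambda\rho_s=\mu-\partial_v\rho_s$. Equivalently,
\[
 \lambda\,(\rho_sK-\rho_s)=-\partial_v\rho_s+\iota\rho_s-(\iota\rho_s)K\,.
\]
Average over $v$ and sum over $j$. The left side becomes the forward generator of the jump process applied to $\rho_s$. The first term on the right becomes $-\partial_m\rho_s=\partial_s\rho_s$. Markov kernels contract $L^1$, so Duhamel's formula gives
\[
 \TV(\widehat\rho,\rho_1)\le\sum_j\int_0^1\E'\bigl(|\Theta_{j,s}|-\lambda_j/2\bigr)_+\,\dd s\,,\qquad
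 \Theta_{j,s}\coloneqq\ip{G+sm-s\xi_k'/\pi_{jk}}{\xi_j}\,,
\]
where $k\sim\pi_{j\cdot}$.

Now average over the environment. The three terms of $\Theta_{j,s}$ have $L^p$ norms at most $\sqrt p\,a_j$, $\bar a_j$, and $\bar a_j$; the second bound uses Jensen's inequality. So $\norm{\Theta_{j,s}}_p\le\lambda_j/4$, and
\[
 \E\bigl(|\Theta_{j,s}|-\lambda_j/2\bigr)_+\le(\lambda_j/2)^{1-p}\,\E|\Theta_{j,s}|^p\le2^{-p}\lambda_j\,.\qedhere
\]
\end{proof}

\subsection{Bounds on the pieces}

We return to the notation of Section~\ref{ssec:defect}, so $k$ indexes the $n$-grid. The recursion defining $\hR$ satisfies Lemma~\ref{lem:stab}, with $K$ the largest block average of $\chi_k/q$. The binomial moment generating function gives $\exp(2K)=\cO(1)$. Since $\sigma^2\ge H_i/4$,
\begin{equation}\label{eq:respbound}
 \norm{\hR f}\le C\exp(2K)\sum_{j\le i}\frac{F_j}{\sqrt{H_j}}\,,
\end{equation}
where $F_j$ is the largest norm of a partial sum of $f$ within block $j$.

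\begin{proposition}[Defect pieces]\label{prop:defect}
We have $\xi_k=\cO(1)$. For $j\ne k$ and conditionally independent draws,
\[
 \ip{\xi_j}{\xi_k'}=\cO\Bigl(\frac1{n\sqrt{t_{j+1}t_{k+1}}}\Bigr)\,.
\]
\end{proposition}
\begin{proof}
By~\eqref{eq:respbound}, $\xi_k=S_kr_k$ for a random matrix with $\norm{S_k}_{\op}=\cO(1/n)$. Let
\[
 \bar r_k\coloneqq(Q_U-Q_{U_k})[b_{\eta_k}(y_k)]\,.
\]
This is $r_k$ with its two bridges averaged out and $y_k$ held fixed. By Proposition~\ref{prop:int}(i), $y_k(u)=X_{t_k}+u\Delta_kB+\cO(\sqrt d/n)$. Hence \eqref{eq:moments}, \eqref{eq:weights}, and Proposition~\ref{prop:quad} give
\begin{equation}\label{eq:rk}
 r_k=\cO(\sqrt{d/n})\,,\qquad\bar r_k=\cO\Bigl(\frac{\sqrt d}{n\sqrt{t_{k+1}}}\Bigr)=\cO(\sqrt{d/n})\,.
\end{equation}
Since $d\le n^3$, this proves $\xi_k=\cO(1)$.

\textbf{Decoupling.}
Fix $j<k$. The runs $X^n$ and $\check X$ compute their center lines from $Y=(Y_1,\dots,Y_i)$, the grid values of $W$, and their seeds. The inner product is a function of these data, the new draws, and $(\gamma_j,\gamma_k)$. Let $\mathbb P$ be the joint law of all these variables. Let $\mathbb Q$ be the law under which $(\gamma_j,\gamma_k)$ is independent of the rest, with both marginals unchanged. We claim that
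\begin{equation}\label{eq:chi}
 \E_{\mathbb Q}(\dd\mathbb P/\dd\mathbb Q)^2\le C\,.
\end{equation}

Obtain $W'$ from $W$ by resampling $\gamma_j$ and $\gamma_k$, and put $\rho\coloneqq\sup_t\norm{W_t-W'_t}$. Generating $Y$ by~\eqref{eq:cloud} from $W'$ instead of $W$ produces $\mathbb Q$.

For fixed $Y$, let $X,X'$ be the two solutions of the second equation in~\eqref{eq:delay}. The continuous-time form of Lemma~\ref{lem:stab} applies to $(X-W)-(X'-W')$, with $K=1$ and $F_l\le2H_l\rho/n$. It gives $\norm{X_{T_l}-X'_{T_l}}\le CH_l\rho/n$.

The likelihood ratio of $\cN(x,HI)$ to $\cN(x',HI)$ has second moment $\exp(\norm{x-x'}^2/H)$. Given $W$ and $W'$, the likelihood ratio for $Y$ thus has second moment at most $\exp(C\rho^2/n^2)$. Finally, $n\rho^2$ is bounded by a sum of $d$ independent sub-exponential variables, one for each coordinate. Since $n\ge C_1$, we obtain $\E\exp(C\rho^2/n^2)\le\exp(Cd/n^3)\le C$. Data processing gives~\eqref{eq:chi}.

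By Cauchy--Schwarz, an $L^p(\mathbb P)$ norm is at most $C$ times the $L^{2p}(\mathbb Q)$ norm. So we may work under $\mathbb Q$. The bounds~\eqref{eq:rk} persist: the law of $\bar r_k$ is unchanged, and the bound on $r_k$ used only separate moments of $y_k$ and of the bridges.

\textbf{Orthogonality.}
Put $M\coloneqq S_j^\T S_k'$, so that $\norm M_{\op}=\cO(n^{-2})$. The matrix $M$ is built from $\check X$. Under $\mathbb Q$, it is therefore independent of $\gamma_j,\gamma_k,\widetilde\gamma_j,\widetilde\gamma_k$.

Let $\bar r_k^*$ be $\bar r_k$ recomputed after resampling $\widetilde\gamma_j$. By Lemma~\ref{lem:stab}, $\bar r_k-\bar r_k^*=\cO(\sqrt d/n^{3/2})$. Now write
\begin{align*}
 \ip{r_j}{Mr_k}={}&\ip{r_j}{M(r_k-\bar r_k)}+\ip{r_j-\bar r_j}{M\bar r_k^*}\\
 &+\ip{r_j-\bar r_j}{M(\bar r_k-\bar r_k^*)}+\ip{\bar r_j}{M\bar r_k}\,.
\end{align*}
Given all other variables, the first term is a centered scalar function of $(\gamma_k,\widetilde\gamma_k)$ with Lipschitz constant at most $C\norm{M^\T r_j}/\sqrt n$. By~\eqref{eq:poincare}, it is $\cO(\sqrt d/n^3)$. The second term has the same bound, by the same argument with $(\gamma_j,\widetilde\gamma_j)$. By Cauchy--Schwarz, the third term is $\cO(d/n^4)$ and the fourth is $\cO(d/(n^4\sqrt{t_{j+1}t_{k+1}}))$. The claim follows from $d\le n^3$.
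\end{proof}

\begin{proposition}[Remainder pieces]\label{prop:rem}
For $N=2^\ell n$ with $0\le\ell\le\LL$, we have $\hR\nu^N=\cO(2^{-\ell})$. Consequently, $\zeta_\ell=\cO(2^{-\ell})$.
\end{proposition}
\begin{proof}
Put $a\coloneqq\sqrt d/(N\sqrt n)\le2^{-\ell}$. By~\eqref{eq:respbound}, it suffices to show that the largest partial sum of $\nu^N$ within block $j$ is $\cO(a\sqrt{H_j})$.

Let $\mathcal H_k$ be generated by the seeds, by $B$ up to time $t_k$, and by the new draws in $\nu^N_0,\dots,\nu^N_{k-1}$. Then $\nu^N_k$ is $\mathcal H_{k+1}$-measurable, and $\nu_k^N=\cO(h_k\sqrt d/N)$. By~\eqref{eq:mart}, the martingale part of the partial sums is $\cO(aH_j)$. It remains to prove
\begin{equation}\label{eq:compensator}
 h_k^{-1}\,\E[\nu_k^N\mid\mathcal H_k]=\cO(a/\sqrt{H_j})\,.
\end{equation}

Let $v\coloneqq X^N_{t_k}-X_{t_k}$. By Proposition~\ref{prop:int}(i), $X^N_{s_k}=X_{s_k}+v+\cO(a)$. Up to $\cO(a)$, the left side of~\eqref{eq:compensator} is therefore
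\begin{equation}\label{eq:integrand}
 \int_0^1\E\bigl[b(X_t+v)-b(X_t)-Db_\eta(\check y_k(u))\,v\bigm|\mathcal H_k\bigr]\,\dd u\,,
\end{equation}
where $t=t_k+uh_k$ and $\eta=\eta_k(u)$.

Fix $u$ and write $\gamma_k(u)=\sqrt\eta\,G$. The bridge $\gamma_k$ is the sum of a tent function with peak $\sqrt\eta\,G$ at $u$ and an independent remainder. Let $\omega$ be the part of the Gaussian sequence in Proposition~\ref{prop:int} that belongs to times before $t_k$. Condition on $B$ at the $N$-grid points up to $t_k$, on $\Delta_kB$, on the remainder of $\gamma_k$, on the shifts of $X^N$, and on the seed of $\check X$. Then $G$ and $\omega$ are still independent standard Gaussians, and $X_t=x+\sqrt\eta\,G+\psi$ with
\[
 x\coloneqq X_{t_k}+u\Delta_kB\,,\qquad\psi\coloneqq\int_{t_k}^tb(X_s)\,\dd s\,.
\]
By Gr\"onwall's inequality, $\psi$ is $3h_k\sqrt\eta$-Lipschitz in $G$ and $3h_k$-Lipschitz in $X_{t_k}$. By Proposition~\ref{prop:int}(ii), Lemma~\ref{lem:second} applies with $y=\check y_k(u)$, $h=3h_k$, and $\delta=C\LL/N$.

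By adaptedness, the mean of $v$ over $\omega$ is $\E[v\mid\mathcal G]$. This is $\cO(a)$ by Proposition~\ref{prop:int}(iii). Both $v$ and $x+\psi-y$ are $\cO(\sqrt d/n)$, by part (i) for the runs $X^N$ and $\check X$. So \eqref{eq:second-lp} and Jensen's inequality bound the integrand in~\eqref{eq:integrand} by
\[
 \cO\Bigl(a+\frac{\sqrt d}{Nn\sqrt\eta}\Bigr)=\cO\Bigl(\frac a{\sqrt{H_j\,u(1-u)}}\Bigr)\,.
\]
Integrating over $u$ proves~\eqref{eq:compensator}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:long}}\label{ssec:final}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\textbf{The center.}
Subtract the update of $X^n$ from~\eqref{eq:delay}. The difference $w_k\coloneqq X_{t_k}-X^n_{t_k}$ solves~\eqref{eq:response} exactly, with
\[
 f_k=h_k\E'r_k-\E'\nu_k^n+h_k\Bigl\{\int_0^1b(y_k+\gamma_k)\,\dd u-\overline Q[b(y_k+\gamma_k)]\Bigr\}\,.
\]
The expression in braces is $\cO(2^{-3\LL}\sqrt d)$. Also,
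\[
 -\nu^n=\sum_{\ell=1}^{\LL}\bigl(\nu^{2^\ell n}-\nu^{2^{\ell-1}n}\bigr)-\nu^{2^{\LL}n}\,.
\]
Apply $\Rs=\E'\hR$, and bound the last term by Proposition~\ref{prop:rem}. This proves~\eqref{eq:identity}.

\textbf{Parameters and cost.}
Use Proposition~\ref{prop:trans} with $p=\LL$. For the defect pieces, Proposition~\ref{prop:defect} permits
\[
 a_k=\LL^C\,,\qquad a_{jk}=\LL^C\Bigl(\mathbf 1_{\{j=k\}}+\frac1{n\sqrt{t_{j+1}t_{k+1}}}\Bigr)\,.
\]
Since $\sum_kt_{k+1}^{-1/2}\le Cn\LL$, the rates sum to $\widetilde O(n)$. Once $X^n$ and $\check X$ are known, each draw costs $\widetilde O(1)$ expected queries.

For the remainder pieces, Proposition~\ref{prop:rem} permits $a_\ell=\LL^C2^{-\ell}$ and $a_{\ell\ell'}=a_\ell a_{\ell'}$. So $\zeta_\ell$ is drawn $\widetilde O(2^{-\ell})$ times in expectation, at cost $\widetilde O(2^\ell n)$ each.

Summing over levels and stages gives $\widetilde O(n)$ expected queries. These counts hold in every environment, so they apply to the actual algorithm.

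\textbf{Accuracy.}
Under the ideal law, Proposition~\ref{prop:trans} and~\eqref{eq:identity} show that the kernel used at stage $i$ differs from~\eqref{eq:cloud} by at most $\LL^Cn2^{-\LL}$ in mean total variation. Give the actual and ideal sequences the same $W$ and seeds, and couple each stage maximally until they first differ. They differ with probability at most $\LL^{C+1}n2^{-\LL}$.

The ideal $Y_{\LL+1}$ is obtained from $X$ by deleting the drift on the last block. By Girsanov's theorem and Pinsker's inequality, its law is within $C\sqrt{d\,2^{-\LL}}$ of $\law(X_1)$. For large $C_2$, the two errors sum to at most $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
For (i), split $[0,T]$ into $m\coloneqq\max\{1,\lceil\beta T\rceil\}$ equal intervals. Apply Theorem~\ref{thm:upper} on each, with accuracy $\eps/(2m^2)$. Abort if an interval starts at a point with $\norm b^2>2\beta Dm/\eps$. By Markov's inequality, the exact process would abort with probability at most $\eps/2$. It can be coupled to the algorithm, up to aborting, with failure probability at most $\eps/(2m)$. This proves the accuracy.

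By Jensen's inequality, an interval costs $\widetilde O(D^{1/3})$ in expectation while the two processes agree. Otherwise it costs $\widetilde O((Dm/\eps)^{1/3})$, which the failure probability absorbs.

For (ii), let $x_\star$ be the zero of $b$, so that $\norm{x_0-x_\star}^2\le d/\alpha$. It\^o's formula gives $\E\norm{X_t-x_\star}^2\le d/\alpha$, and we may take $D=\kappa d$. By synchronous coupling, $X_t$ is within $2\exp(-\alpha t)\sqrt{d/\alpha}$ of the invariant law in $W_2$. The Girsanov shift used in Proposition~\ref{prop:quad} shows that a further time $1/\beta$ turns a $W_2$ distance $r$ into total variation at most $\sqrt\beta\,r$. So apply (i) with $T=C\alpha^{-1}\log(\kappa d/\eps)$ and accuracy $\eps/2$.
\end{proof}

\section{Proof of the lower bound}

The norm of the diffusion sweeps almost deterministically through an interval of length of order $\sqrt d$. We hide random signs along this interval and let one coordinate add them up.

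\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{The instances.}
Take $V(x)=\frac38\norm x^2+F(x)$. For both diffusions, variation of constants gives
\[
 X_t=\Gamma_t-\int_0^tk(t-s)\,\nabla F(X_s)\,\dd s\,,\qquad\Gamma_t\coloneqq\varsigma\int_0^tk(t-s)\,\dd B_s\,.
\]
In the first case $k(t)=\exp(-3t/4)$ and $\varsigma=1$. In the second, $k(t)=\exp(-t/2)-\exp(-3t/2)$ and $\varsigma=2$.

Write $x=(x',y)\in\R^{d-1}\times\R$, and put $r(t)\coloneqq(\E\norm{\Gamma_t'}^2)^{1/2}$. The function $r$ is strictly increasing, and its derivative is of order $\sqrt d$ on $[1/4,1/2]$. Also, $\norm{\Gamma_t'}-r(t)$ is bounded in $L^2$ by a constant.

Cut $[r(1/4),r(1/2)]$ into $m$ cells of width $w\asymp\sqrt d/m$, with left endpoints $r_j$. Fix a smooth non-zero function $\psi\ge0$ with compact support in $(0,1)$. For independent uniform signs $\sigma_j$ and a small constant $c_0$, set
\[
 g(r)\coloneqq c_0w\sum_{j=1}^m\sigma_j\,\psi\Bigl(\frac{r-r_j}w\Bigr)\,,\qquad
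 F(x',y)\coloneqq w\sin(y/w)\,g(\norm{x'})\,.
\]
In the rest of the proof, $c$ and $C$ do not depend on $c_0$. On the support of $F$ we have $\norm{x'}\ge cw$. Hence $\norm{\nabla^2F}_{\op}\le Cc_0$, and $V$ is admissible when $c_0$ is small. A query depends on at most one sign.

\textbf{The last coordinate.}
Define
\[
 S_t\coloneqq-\int_0^tk(t-s)\,g(r(s))\,\dd s=\sum_j\sigma_ja_j(t)\,,\qquad
 K\coloneqq\frac{c_0w}{\sqrt m}\asymp\frac{c_0\sqrt d}{m^{3/2}}\,.
\]
The function $r$ spends time of order $1/m$ in each cell. Therefore $|a_j(t)|\le CK/\sqrt m$ and $|a_j(1)|\ge cK/\sqrt m$. In particular, $\norm{S_t}_2\le CK$. Choose $m\coloneqq\lfloor c_1d^{1/3}\rfloor$, with $c_1$ so small that $K\ge1/c_0$.

Let $E_t\coloneqq X_t-\Gamma_t-(0,S_t)$. We have $\nabla F(x',0)=(0,g(\norm{x'}))$, and both $\nabla F$ and $g$ are $Cc_0$-Lipschitz. Comparing $\nabla F(X_s)$ with $\nabla F(\Gamma_s',0)$ and then with $(0,g(r(s)))$ gives
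\[
 \norm{E_t}_2\le Cc_0\int_0^t\bigl(\norm{E_s}_2+\norm{S_s}_2+1\bigr)\,\dd s\,.
\]
So $\norm{E_1}_2\le Cc_0K$. The last coordinate of $\Gamma_1$ has $L^2$ norm at most $C\le Cc_0K$. By Chebyshev's inequality, $X_1$ lies in the slab
\[
 \mathcal S\coloneqq\{(x',y):|y-S_1|\le Cc_0K\}
\]
with probability at least $0.99$ over the signs and the Brownian motion.

\textbf{The algorithm.}
Suppose that the algorithm makes at most $m/8$ expected queries on every instance. With probability at least $3/4$, it makes at most $m/2$. Given such a transcript, at least $m/2$ signs remain independent and uniform.

The Littlewood--Offord inequality~\cite{Erd45} states that a signed sum of $m'$ terms of size at least $a$ falls in a given interval of length $a$ with probability at most $C/\sqrt{m'}$. So the output lies in $\mathcal S$ with conditional probability at most $C(c_0+m^{-1/2})$. This is below $0.01$ for small $c_0$ and large $d$. The total variation error, averaged over the signs, is then at least $0.99-0.26>1/2$.
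\end{proof}

\appendix

\section{Shifted sinc quadrature}\label{app:quad}

The usual analysis of this rule assumes a holomorphic integrand~\cite{Ste93}. We need a version for integrands that are only locally close to holomorphic functions.

\begin{lemma}\label{lem:sinc}
Let $2\le p\le\LL^2/128$. Let $f$ be a continuous map from $(0,1)$ to a complex Banach space, with $\norm f\le R$. Suppose that for every $c\in(0,1)$ there is a holomorphic $f_c$ on the disc $|u-c|\le c(1-c)/(8p)$, with $\norm{f_c}\le R$ on the disc and $\norm{f-f_c}\le\delta$ on its real diameter. Then, for every $\theta$,
\[
 \Bigl\lVert Q_\theta[f]-\int_0^1f\Bigr\rVert\le C\,(\LL\delta+2^{-3\LL}R)\,.
\]
\end{lemma}
\begin{proof}
Let $g\coloneqq\phi'\cdot(f\circ\phi)$ and $P(x)\coloneqq\tau\sum_{j\in\mathbb Z}g(x+j\tau)$. The function $P$ is $\tau$-periodic with mean $\int_0^1f$. The truncation error is $\norm{P(\theta\tau)-Q_\theta[f]}\le C\exp(-3\LL)R$.

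Put $m\coloneqq2\LL$, and let
\[
 \mathsf D_tg(x)\coloneqq\sum_{|j|\le m}(-1)^j\binom{2m}{m+j}\,g(x+jt)
\]
be the central difference of order $2m$. Its coefficients sum to zero. For $j\ne0$, the average of $P(x+jt)$ over $t\in[0,\tau]$ is the mean of $P$. Hence
\begin{equation}\label{eq:central}
 \frac1\tau\int_0^\tau\mathsf D_tP(x)\,\dd t=\binom{2m}m\Bigl(P(x)-\int_0^1f\Bigr)\,.
\end{equation}

Fix $x$, and put $c\coloneqq\phi(x)$ and $\varrho\coloneqq1/(16p)$. For complex $z$ with $|z|\le\varrho$,
\[
 \phi(x+z)-c=c(1-c)\,\frac{\exp(z)-1}{1+c\,(\exp(z)-1)}\,.
\]
So $\phi(x+z)$ lies in the disc of $f_c$. Since $\phi'=\phi(1-\phi)$, we also have $|\phi'(x+z)|\le2\phi'(x)$. The function $g_c\coloneqq\phi'\cdot(f_c\circ\phi)$ is thus holomorphic within distance $\varrho$ of $x$, with norm at most $2\phi'(x)R$.

The restriction on $p$ gives $4m\tau\le\varrho$. For $t\le\tau$, Cauchy's estimate yields
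\[
 \norm{\mathsf D_tg_c(x)}\le\tau^{2m}\,(2m)!\,(2/\varrho)^{2m}\cdot2\phi'(x)R\le2\phi'(x)R\,.
\]
Also, $\norm{\mathsf D_t(g-g_c)(x)}\le4^m\cdot2\phi'(x)\delta$. Summing over the lattice gives $\norm{\mathsf D_tP}\le C(R+4^m\delta)$. Substitute this in~\eqref{eq:central} and use $\binom{2m}m\ge4^m/(2m+1)$.
\end{proof}

Taking $f=1$ proves the first part of~\eqref{eq:weights}. The second part is the bound $\tau\sum_s\sqrt{\phi'(s)}\le C$.

\section{Replacing Jacobian products by drift queries}\label{app:values}

The algorithm uses derivatives only through products $Db(y+\sqrt\eta\,G)\,v$, where $G$ is drawn after $y$, $\eta$, and $v$. Each random Jacobian is applied to a single vector.

Assume $v\ne0$ and put $\widehat v\coloneqq v/\norm v$. Let $R$ be the norm of a standard Gaussian in $\R^3$, and let $S$ be independent and uniform on $[-1,1]$. Then $RS$ is standard normal. So we may write $G=G^\perp+RS\,\widehat v$, with $G^\perp$ orthogonal to $v$. With $y'\coloneqq y+\sqrt\eta\,G^\perp$, averaging over $S$ gives
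\begin{equation}\label{eq:secant}
 \E_S\bigl[Db(y+\sqrt\eta\,G)\,v\bigr]
 =\norm v\,\frac{b(y'+\sqrt\eta\,R\widehat v)-b(y'-\sqrt\eta\,R\widehat v)}{2\sqrt\eta\,R}\,.
\end{equation}
The right side costs two queries to $b$. We use it in place of each product, and we use zero when $v=0$.

Within one draw of a piece, make these replacements one at a time, in the order of evaluation. When a product is replaced, all later operations are still affine in it. By Jensen's inequality, the replacement preserves the conditional mean of the piece and does not increase the conditional mean of any convex function of it. The functions $\norm\xi^p$ and $|\ip\xi{\xi'}|^p$ are convex in each argument. So \eqref{eq:identity} and the bounds on $\xi_k$ and $\zeta_\ell$ remain valid. This proves Theorem~\ref{thm:upper} for smooth $b$, using only values of $b$.

Finally, let $b$ be merely Lipschitz. The smooth drifts $b_\eta-b_\eta(0)+b(0)$ satisfy the same hypotheses and converge uniformly to $b$ as $\eta\to0$. Run the algorithm for all of them with common randomness. The expression~\eqref{eq:secant} is continuous in $y$, $v$, and $b$, and the stopping decisions almost surely involve no ties. Hence the outputs converge almost surely, as do the solutions of~\eqref{eq:sde}. Total variation is lower semicontinuous under weak convergence, so the error bound passes to the limit. The query bound did not use smoothness.

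\end{document}
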